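\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{\large Rational curves of degree at most $11$ on a general quintic threefold,\\ by way of cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cotterill's theorem that the incidence scheme of smooth rational curves of degree $d\le 11$ and quintic threefolds is irreducible, and that the strong form of the Clemens conjecture holds in these degrees. Singular and reducible curves are included. The main step is to place each curve on a cubic threefold, where adjunction bounds the number of its deformations.
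\end{abstract}

\section*{Introduction}

Clemens' conjecture predicts that a general quintic threefold in $\PP^4$ carries finitely many rational curves of each degree. Katz \cite{K} approached it through the incidence scheme
\[
\Phi_d=\{(C,F)\mid C\text{ a smooth rational curve of degree $d$ on the quintic }F\},
\]
which he proved irreducible for $d\le7$. Nijsse \cite{N} and Johnsen and Kleiman \cite{JK} reached $d=9$, and the latter two also treated singular and reducible curves. Cotterill \cite{C10,C11} extended all of this to $d=10$ and $d=11$. We give a new proof of the resulting statement.

\begin{thm}[Cotterill]\label{main}
Let $d\le11$, and let $F\subset\PP^4$ be a general quintic threefold.
\begin{enumerate}
\item[(a)] The scheme $\Phi_d$ is irreducible.
\item[(b)] There are finitely many smooth rational curves of degree $d$ on $F$, and each has normal bundle $\OO_{\PP^1}(-1)\oplus\OO_{\PP^1}(-1)$ in $F$.
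\item[(c)] Any singular, reduced and irreducible rational curve of degree $d$ on $F$ is a six-nodal plane quintic.
\item[(d)] No connected, reduced and reducible curve of degree $d$ on $F$ has only rational components.
\end{enumerate}
\end{thm}

Parts (a)--(c) are the main theorem of \cite{C11}, and (d) is its companion for reducible curves. The degree bound in (a) is sharp \cite{JK2}.

Write $h_C(j)$ for the number of conditions that a curve $C$ imposes on forms of degree $j$. As in \cite{K,JK}, parts (a)--(c) come down to a dimension estimate.

\begin{thm}\label{estimate}
Let $Z$ be an irreducible family of rational curves of degree $d\le11$ in $\PP^4$, whose general member $C$ is not a plane curve of degree $5$ or more. Then $\dim Z\le h_C(5)$, and equality implies $h_C(5)=5d+1$.
\end{thm}

The proof in \cite{C11} bounds the two sides separately. It uses a classification of generic initial ideals, liaison, the splitting type of the restricted tangent bundle, a case analysis of singularities and computer calculations. We compare the two sides directly, one level at a time. For a curve spanning $\PP^4$, Castelnuovo's lemma gives $h_C(5)\ge h_C(3)+2d$, so the inequality is a consequence of the following one.

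\begin{thm}[Nondegenerate curves]\label{nondeg}
Let $Z$ be an irreducible family of rational curves of degree $d\le11$ spanning $\PP^4$, with general member $C$. Then $\dim Z\le h_C(3)+2d$, and equality implies that $C$ is smooth.
\end{thm}

This holds for a simple reason. Since $3d+1<35$, each such curve lies on a cubic threefold, and on a normal cubic it moves with at most $2d$ parameters. The singularities of the curve never have to be examined. Curves spanning a hyperplane are handled in the same way with quartic surfaces in place of cubic threefolds. This leaves one case, in degree $11$, which needs a short extra argument. We use no result of \cite{C10,C11} and no previously known case of Theorem~\ref{main}.

Several ideas come from earlier work. The cubics through $C$ already appear in \cite{C11}, where they serve for liaison. Curves on smooth surfaces of low degree are counted in \cite{JK2}, and curves on quadric threefolds in \cite{BF}. Coskun and Starr \cite{CS} showed that rational curves on a smooth cubic have the expected dimension. Bounding a family by adjoint divisors on the variety it sweeps out is the method of Lehmann and Tanimoto \cite{LT}. The bilinear argument of Section~\ref{noquartic} comes from d'Almeida's treatment of smooth curves of degree $11$ \cite{dA}. We follow the account of it given by Ballico and Fontanari \cite{BF}, who use it to prove finiteness for smooth curves of degree $12$ and note that their methods do not reach singular curves. Our count of multisecants and the outline of Section~\ref{reducible} follow \cite{JK}.

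We work over $\mathbb C$. A property holds for a \emph{general} member of a variety if it holds on a dense Zariski-open subset.

\tableofcontents

\section{Families of rational curves}

\subsection{First properties}

A \emph{rational curve} is an integral curve with normalization $\PP^1$. A \emph{parametrization} of a rational curve of degree $d$ in $\PP^r$ is an $(r+1)$-tuple $f$ of binary forms of degree $d$ defining the normalization map. The parametrizations of one curve form a four-dimensional orbit of $\mathrm{GL}_2$. So for $r\ge2$ these curves form an irreducible constructible subset of the Chow variety, of dimension $(r+1)(d+1)-4$. Its general member is nodal if $r=2$ and smooth if $r\ge3$. A \emph{family} is an irreducible locally closed subvariety contained in this set.

Pulling back to $\PP^1$ shows that $h_C(j)\le jd+1$. If equality holds for some $j\ge1$, then $f$ is an embedding and $C$ is smooth. A constructible set of curves is a finite union of families with constant Hilbert function. We always shrink a family so that its Hilbert function is constant; the arithmetic genus and the dimension of the span are then constant too.

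Let $Z$ be a family in $\PP^r$ and $C\in Z$. Let $\PP^N$ be the space of hypersurfaces of degree $j$, and suppose $h_C(j)\le N$. The pairs consisting of a member of $Z$ and a hypersurface containing it form an irreducible variety of dimension $\dim Z+N-h_C(j)$. Let $\YY$ be the closure of its image in $\PP^N$, and let $W$ be a component of the fibre over a general point of $\YY$. Thus $W$ is a family of curves on a single hypersurface, and
\begin{equation}\label{incidence}
\dim Z+N-h_C(j)=\dim\YY+\dim W.
\end{equation}

\subsection{Hyperplane sections}

\begin{lem}[Castelnuovo]\label{cast}
Let $C$ be an integral curve of degree $d$ and arithmetic genus $g$ spanning $\PP^r$, where $r\ge3$.
\begin{enumerate}
\item[(a)] For $j\ge1$ we have $h_C(j)-h_C(j-1)\ge\min\{d,\,j(r-1)+1\}$.
\item[(b)] If $d\le4r-3$ and $h_C(5)-h_C(4)=d$, then $h_C(5)=5d+1-g$.
\end{enumerate}
\end{lem}

\begin{proof}
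Let $\Gamma$ be the section of $C$ by a general hyperplane $\{\ell=0\}$. Then $h_C(j)-h_C(j-1)\ge h_\Gamma(j)$, with equality exactly when $I_C+(\ell)$ and $I_\Gamma$ agree in degree $j$. The points of $\Gamma$ are in linearly general position, so $h_\Gamma(j)\ge\min\{d,j(r-1)+1\}$ \cite[Ch.~III]{ACGH}. This is (a).

In (b) we have $h_\Gamma(4)=d$, so $I_\Gamma$ is $5$-regular and is generated in degrees at most $5$. The two ideals agree in degree $5$, hence in every higher degree. Therefore $h_C(j)=h_C(5)+(j-5)d$ for $j\ge5$. Compare this with the Hilbert polynomial $jd+1-g$.
\end{proof}

\subsection{Curves that sweep out a surface or a threefold}

Let $W$ be a family of rational curves of degree $d$ that \emph{sweeps out} a projective variety $Y$ of dimension $m\in\{2,3\}$; that is, the union of its members is dense in $Y$. Let $\wt Y\to Y$ be a resolution, with canonical class $K$ and hyperplane class $H$. Let $C\subset\wt Y$ be the strict transform of a general member, and $f\colon\PP^1\to\wt Y$ its normalization.

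Since $C$ moves in a covering family, it has nonnegative intersection with every effective divisor. By generic smoothness, $f^*T_{\wt Y}$ is globally generated \cite[II.3.10]{Ko}. Hence $\dim W+3\le h^0(f^*T_{\wt Y})=-K\cdot C+m$, that is,
\begin{equation}\label{free}
\dim W\le -K\cdot C+m-3.
\end{equation}
Say that $W$ \emph{connects} $Y$ if two general points of $Y$ lie on a member of $W$. In that case generic smoothness of the two-point evaluation map shows that $f^*T_{\wt Y}$ is ample. Every holomorphic $1$-form then vanishes along $C$, hence everywhere, and so $H^1(\OO_{\wt Y})=0$.

\begin{lem}\label{adj}
Suppose that $Y$ has degree $e\ge2$. Let $\pi$ be the geometric genus of a general curve section of $Y$.
\begin{enumerate}
\item[(a)] We have $\dim W\le md+m-3$.
\item[(b)] If $m=2$, then $\dim W\le\max\{2d+1-e,\,d\}$.
\item[(c)] If $W$ connects $Y$ and $\pi>0$, then $\dim W\le(m-1)d+m-3$.
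\end{enumerate}
\end{lem}

\begin{proof}
Let $E\subset\Sigma\subseteq\wt Y$ be general curve and surface sections; they are smooth and irreducible. The Kawamata--Viehweg theorem says that $H^1(K+L)=0$ for a big and nef divisor $L$ on a smooth projective variety. So the restriction maps
\[
H^0(K+mH)\to H^0(K_\Sigma+2H)\to H^0(K_E+H),\qquad
H^0(K+(m-1)H)\to H^0(K_\Sigma+H)
\]
are surjective. In particular $h^0(K+mH)\ge\pi+e-1\ge e-1>0$. Thus $-K\cdot C\le md$, and \eqref{free} gives (a).

For (b), put $D=K+2H$. If no member of $|D|$ contains $C$, then $f^*D$ has at least $e-1$ sections. So $D\cdot C\ge e-2$, and $\dim W\le2d+1-e$ by \eqref{free}. Otherwise $D-C$ is effective, and
\[
2d+K\cdot C=D\cdot C\ge C^2\ge-K\cdot C-2
\]
by the genus formula. Then $-K\cdot C\le d+1$, and $\dim W\le d$.

For (c), we have $H^1(\OO_{\wt Y})=0$. If $m=3$, then $H^2(-H)$ is dual to $H^1(K+H)=0$. So $H^1(\OO_\Sigma)=0$ for either value of $m$. By duality $H^1(K_\Sigma)=0$, and $H^0(K_\Sigma+H)$ maps onto $H^0(K_E)\ne0$. Hence $K+(m-1)H$ is effective, and \eqref{free} applies once more.
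\end{proof}

\section{Irreducible curves}

\subsection{Initial reductions}\label{reductions}

\begin{proof}[Proof of Theorem~\ref{main}(a)--(c), assuming Theorem~\ref{estimate}]
Over a family $Z$, the pairs $(C,F)$ with $C\subset F$ form a variety of dimension $\dim Z+125-h_C(5)$. By Theorem~\ref{estimate}, this is at most $124$ unless $h_C(5)=5d+1$ or $C$ is a plane curve of degree at least $5$.

Let $M_d$ be the Hilbert scheme of smooth rational curves of degree $d$ in $\PP^4$. It is smooth and irreducible of dimension $5d+1$. In $M_d\times\PP^{125}$, the nonempty scheme $\Phi_d$ is the zero scheme of a section of a vector bundle of rank $5d+1$. So all its components have dimension at least $125$. Let $\Phi_d^\circ\subset\Phi_d$ be the open subset where $h_C(5)=5d+1$. Its complement has dimension at most $124$, so it is dense. It is a projective bundle over an open subset of $M_d$, hence smooth and irreducible of dimension $125$. This proves (a).

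The fibre of $\Phi_d$ over a general $F$ lies in $\Phi_d^\circ$. By generic smoothness it is finite and reduced, so $H^0(N_{C/F})=0$ at each of its points. As $N_{C/F}$ has rank $2$ and degree $-2$, we obtain (b).

By the first paragraph, a singular rational curve $C$ on a general $F$ is a plane curve of degree at least $5$. The quintics containing a plane depend on at most $6+104$ parameters, so $F$ contains no plane. Thus $d=5$ and $h_C(5)=20$. The rational plane quintics in $\PP^4$ form an irreducible set of dimension $6+14=20$, whose general member has six nodes. The remaining ones depend on at most $19$ parameters, and so none lies on a general $F$. This proves (c).
\end{proof}

For plane curves of degrees $d=1,2,3,4$ we have $\dim Z\le6,11,14,17$ and $h_C(5)=6,11,15,18$, respectively. So Theorem~\ref{estimate} holds for these. We prove it for curves spanning $\PP^4$ in the rest of this section, and for curves spanning a hyperplane in the next.

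\subsection{Rational curves on cubic threefolds}

\begin{lem}\label{cubic}
Let $G\subset\PP^4$ be a normal cubic, and let $W$ be a family of rational curves of degree $d$ on $G$ that span $\PP^4$. Then $\dim W\le2d$. If $G$ is smooth and equality holds, then the general member of $W$ is smooth.
\end{lem}

\begin{proof}
Note that $d\ge4$. Suppose first that $W$ does not connect $G$. Choose a general point of the variety swept out by $W$. The members through this point include a family of dimension at least $\dim W-2$, and they do not sweep out $G$. That family is therefore a single curve, or sweeps out a surface spanning $\PP^4$. Such a surface has degree $e\ge3$. If $G$ is smooth, then the hyperplane class generates $\mathrm{Pic}\,G$ by the Lefschetz theorem, and so $e\ge6$. By Lemma~\ref{adj}(b),
\[
\dim W\le2+\max\{2d+1-e,\,d\}\le 2d,
\]
and the last inequality is strict if $G$ is smooth.

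Now suppose that $W$ connects $G$. A general plane section of $G$ is a smooth cubic curve, so $\dim W\le2d$ by Lemma~\ref{adj}(c). Suppose that $G$ is smooth and $\dim W=2d$, and let $f$ be the normalization of a general member. Then $f^*T_G$ is ample of degree $2d$, so $\mathrm{Hom}(\PP^1,G)$ is smooth of dimension $2d+3$ at $f$. Hence a general deformation of $f$ maps onto a member of $W$. But on a smooth variety of dimension at least $3$, a map from $\PP^1$ along which the tangent bundle is ample has an embedding as its general deformation \cite[II.3.14]{Ko}.
\end{proof}

\subsection{Nondegenerate curves}

\begin{proof}[Proof of Theorem~\ref{nondeg}]
The cubics in $\PP^4$ form a $\PP^{34}$, and $h_C(3)\le3d+1\le34$. So \eqref{incidence} applies with $j=3$, and we must show that $\dim\YY+\dim W\le34+2d$. Let $G\in\YY$ be the general cubic on which $W$ lies.

If $G$ is normal, this follows from Lemma~\ref{cubic}. Equality forces $\YY=\PP^{34}$ and $\dim W=2d$. Then $G$ is smooth, and the lemma shows that $C$ is smooth.

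Suppose that $G$ is not normal, and hence is singular along a surface. If $G$ is reducible or nonreduced, it depends on at most $14+4=18$ parameters. If it is integral, then the surface is a plane, because an integral plane cubic has at most one singular point. The cubics singular along a given plane form a $\PP^{12}$, so again there are at most $6+12=18$ parameters. The members of $W$ lie in no hyperplane, so Lemma~\ref{adj}(a) gives $\dim W\le3d$. Therefore
\[
\dim\YY+\dim W\le18+3d<34+2d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{estimate} for curves spanning $\PP^4$]
By Lemma~\ref{cast}(a), both $h_C(4)-h_C(3)$ and $h_C(5)-h_C(4)$ are at least $d$. Thus
\[
\dim Z\le h_C(3)+2d\le h_C(5).
\]
If $\dim Z=h_C(5)$, then $C$ is smooth and $h_C(5)-h_C(4)=d$. Lemma~\ref{cast}(b) gives $h_C(5)=5d+1$.
\end{proof}

\section{Curves spanning hyperplanes}

Suppose now that the members of $Z$ span hyperplanes. Then $d\ge3$ and $\dim Z\le4d+4$.

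If $d\le4$, summing the inequalities of Lemma~\ref{cast}(a) gives $h_C(5)\ge4d+4\ge\dim Z$. If $\dim Z=h_C(5)$, then $Z$ is dense among the curves lying in hyperplanes, so $C$ is smooth. Also $h_C(5)-h_C(4)=d$, and so $h_C(5)=5d+1$ by Lemma~\ref{cast}(b).

For $d\ge5$ we fix the hyperplane, which lowers the dimension of the family by at most $4$. The next statement therefore completes the proof of Theorem~\ref{estimate}.

\begin{thm}\label{space}
Let $Z$ be a family of rational curves of degree $d$ spanning $\PP^3$, where $5\le d\le11$, and let $C\in Z$ be general. Then $\dim Z+4<h_C(5)$.
\end{thm}

We shall use the following case of Lemma~\ref{cast}(a):
\begin{equation}\label{step}
h_C(5)\ge h_C(4)+d.
\end{equation}

\subsection{Curves on a quartic surface}

\begin{proof}[Proof of Theorem~\ref{space} when $C$ lies on a quartic]
The quartics in $\PP^3$ also form a $\PP^{34}$. Apply \eqref{incidence} with $j=4$. In view of \eqref{step}, it is enough to prove that
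\begin{equation}\label{goal}
\dim\YY+\dim W\le d+29.
\end{equation}
This is clear if $\dim W=0$, because $d\ge5$. Otherwise $W$ sweeps out a component $T$ of a general $S\in\YY$, and $T$ has degree $e\in\{2,3,4\}$.

\medskip\noindent\textbf{Case 1: $0<\dim W<d$.}
Suppose that $S$ has finitely many singular points, each with quadratic term of rank at least $2$. These are singularities of type $A_n$, so the minimal resolution of $S$ has trivial canonical class. This contradicts \eqref{free}. Two possibilities remain.

If $S$ has a singular point with quadratic term of rank at most $1$, it depends on at most $3+34-4-3=30$ parameters. If $S$ has infinitely many singular points, consider the triples formed by a quartic and two distinct singular points on it. They depend on $6+34-8=32$ parameters, and $S$ occurs in a two-dimensional set of them. Either way $\dim\YY\le30$, and \eqref{goal} follows.

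\medskip\noindent\textbf{Case 2: $\dim W\ge d$.}
The members of $W$ through a general point of $T$ move, so $W$ connects $T$ and $H^1(\OO_{\wt T})=0$. By Lemma~\ref{adj}(c), a general plane section of $T$ is rational. Restricting to it gives $h^0(\wt T,H)=e+2$. So $T$ is a birational linear projection of a surface of degree $e$ spanning $\PP^{e+1}$.

By del Pezzo's theorem \cite{EH}, such a surface is a rational normal scroll (possibly a cone) or the Veronese surface. There are finitely many of these up to projective equivalence, and each has a projective automorphism group of dimension at least $6$. Hence $T$ depends on at most $4(e+2)-1-6=4e+1$ parameters. For $e=2,3,4$, the rest of $S$ depends on $9,3,0$ parameters. So $\dim\YY\le18$, and Lemma~\ref{adj}(a) gives
\[
\dim\YY+\dim W\le18+2d-1<d+29.\qedhere
\]
\end{proof}

\subsection{Curves on no quartic surface}\label{noquartic}

We use a standard fact about points in the plane \cite[Lemma 34]{BGI}. \emph{A finite subscheme of $\PP^2$ of length at most $2t+1$ imposes independent conditions on forms of degree $t$, unless some line meets it in length at least $t+2$.}

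\begin{proof}[Proof of Theorem~\ref{space} when $C$ lies on no quartic]
Here $h_C(4)=35$, so $h_C(5)\ge35+d$ by \eqref{step}. Since $\dim Z\le4d$, we are done unless $d=11$ and $42\le\dim Z\le44$. In that case it suffices to show that $h_C(5)\ge49$.

By the parameter count in Lemma~\ref{mild} below, $C$ has arithmetic genus $g\le2$ and meets every line in length at most $6$. Let $\II_C$ be its ideal sheaf in $\PP^3$. Riemann--Roch gives
\[
h^1(\II_C(4))=10-g,\qquad h^1(\II_C(5))=56-g-h_C(5).
\]
We may assume that the second number is positive.

Every plane section of $C$ has length $11$, and so imposes independent conditions on quintics by the fact just quoted. Hence multiplication by every nonzero linear form maps $H^1(\II_C(4))$ onto $H^1(\II_C(5))$. Dually, the kernel of
\[
H^1(\II_C(5))^*\otimes H^0(\OO_{\PP^3}(1))\longrightarrow H^1(\II_C(4))^*
\]
contains no tensor of rank one. These tensors form a projective variety of dimension $h^1(\II_C(5))+2$, so the map has rank at least $h^1(\II_C(5))+3$. Thus $10-g\ge59-g-h_C(5)$, as required.
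\end{proof}

\section{Reducible curves}\label{reducible}

Theorem~\ref{main}(d) follows from the next statement.

\begin{thm}
On a general quintic threefold, two distinct rational curves whose degrees $a$ and $b$ satisfy $a+b\le11$ are disjoint.
\end{thm}

\begin{proof}
By Section~\ref{reductions}, $\Phi_d$ is irreducible of dimension $125$ and dominates $M_d$. So the smooth rational curves of degree $d$ on a general quintic lie in any prescribed dense open subset of $M_d$. We may therefore assume that each such curve $C$ has the following properties.
\begin{itemize}
\item If $d\le4$, then $C$ is a rational normal curve in its span, and hence $2$-regular.
\item We have $h_C(3)=3d+1$. For $d\ge4$, apply Theorem~\ref{nondeg} to a dense family in $M_d$.
\item If $d=5$ or $6$, then $h_C(2)=2d+1$, so $C$ spans $\PP^4$ and is $3$-regular. This open condition holds for the monomial curves with exponents $\{0,1,2,4,5\}$ and $\{0,1,3,5,6\}$.
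\end{itemize}

Consider the pairs $(A,B)$ of distinct intersecting curves of degrees $a,b$ that lie together on a quintic containing no plane, where each curve is either of the kind just described or a rational plane quintic. Divide these pairs into finitely many irreducible sets on which the numerical invariants below are constant. We must show that each set has dimension less than $h_{A\cup B}(5)$.

Let $\mu$ be the dimension of the space of sections of $\OO_B(5)$ cut out by the quintic forms vanishing on $A$. Then $h_{A\cup B}(5)=h_A(5)+\mu$, and $A$ depends on at most $h_A(5)$ parameters. So we may fix $A$, and it suffices to show that $B$ moves in a family $Z$ with $\dim Z<\mu$.

We will use one count twice. If $D$ is a divisor of degree $k\le b+1$ on $\PP^1$, then binary forms of degree $b$ have arbitrary restrictions to $D$. So it imposes $ck$ conditions on a parametrization of $B$ to map $D$ into a given smooth variety of codimension $c$. Letting $D$ vary leaves at least $(c-1)k$ conditions.

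\medskip\noindent\textbf{Case 1: both curves are smooth.}
Say $a\le b$, and let $n\ge1$ be the length of $A\cap B$. Apply Lemma~\ref{restrict} below to $X=A$, with $p=2$ if $a\le4$ and $p=3$ if $a=5$. It gives $\mu=5b+1-n$ and $n\le pb$. If $n\le2b$, then
\[
\dim Z\le5b+1-2\min\{n,b+1\}<\mu.
\]
If $n>2b$, then $a=5$, and $B$ lies on every quadric containing $A$. There are four independent such quadrics, all irreducible, so $B$ lies on a fixed surface. By Lemma~\ref{adj}(a), $\dim Z\le2b-1<2b+1\le\mu$.

\medskip\noindent\textbf{Case 2: $A$ is a plane quintic and $B$ is smooth.}
Let $\Pi$ be the plane of $A$. The ambient quintic meets $\Pi$ exactly in $A$, so $B\not\subset\Pi$. Let $n\le b$ be the length of $B\cap\Pi$. Lemma~\ref{restrict} with $X=\Pi$ and $p=2$ gives $\mu\ge5b+1-n$. Meeting $\Pi$ in length $n$ imposes $n$ conditions on $B$. One point of the intersection lies on $A$, which is one more condition. Thus $\dim Z\le5b-n<\mu$.

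\medskip\noindent\textbf{Case 3: both curves are plane quintics.}
Their planes $\Pi$ and $\Pi'$ are distinct. Suppose that they meet in a single point $x$, necessarily in $A\cap B$. The quintics containing $\Pi$ restrict to the $20$-dimensional space of quintic forms on $\Pi'$ vanishing at $x$, so $\mu\ge19$. Choosing $x$, $\Pi'$ and $B$ in turn gives $\dim Z\le1+4+13=18$.

Suppose instead that the planes meet in a line $L$, with equation $x_2=0$ in $\Pi'$. The same quintics restrict to all the multiples of $x_2$, so $\mu\ge15$. The plane $\Pi'$ depends on $4$ parameters. Let $(f_0,f_1,f_2)$ parametrize $B$ in $\Pi'$. If $f_2$ has $s$ distinct zeros, it depends on $s+1$ parameters. Each zero maps into the finite set $A\cap L$, and this imposes $s$ independent conditions on the $12$ coefficients of $f_0,f_1$. Hence $\dim Z\le4+(s+1)+(12-s)-4=13$.
\end{proof}

\section{Auxiliary results}

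It remains to prove two elementary lemmas, neither of which depends on the preceding sections.

\begin{lem}\label{mild}
Let $Z$ be a family of rational curves of degree $11$ in $\PP^3$ with $\dim Z\ge42$. Then its general member $C$ has arithmetic genus at most $2$, and meets every line in length at most $6$.
\end{lem}

\begin{proof}
The parametrizations $f$ of members of $Z$ have codimension at most $2$ in $\mathbb C^{48}$. For a divisor $D$ of degree $k\le12$ on $\PP^1$, the restriction $f|_D$ is a $4\times k$ matrix whose entries are independent linear functions of $f$. Denote its rank by $\rho(D)$. The inequality $\rho(D)\le t$ defines a locus of codimension $(4-t)(k-t)$, while $D$ has $k$ parameters. So each of the following occurs in codimension at least $3$, and does not occur for $C$.
\begin{enumerate}
\item[(i)] $\rho(D)\le2$ for some $D$ of degree $7$ (codimension at least $10-7$).
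\item[(ii)] $\rho(D)=1$ for some $D$ of degree $3$ (at least $6-3$).
\item[(iii)] $\rho(D)=1$ for three disjoint divisors $D$ of degree $2$ (at least $9-6$).
\item[(iv)] $\rho(D)=1$ and $\rho(2D)\le2$ for some $D$ of degree $2$ (at least $3+2-2$).
\end{enumerate}
In (iv), the second requirement says that a further $3\times2$ matrix has rank at most $1$.

Let $x$ be a singular point of $C$, and let $D$ be the scheme $f^{-1}(x)$. Then $\rho(D)=1$ and $\deg D\ge2$. Since (ii) fails, $\deg D=2$. Since (iv) fails, the linear forms vanishing at $x$ span the two-dimensional space $\OO(-D)/\OO(-2D)$. So $x$ is a node or an ordinary cusp. Since (iii) fails, there are at most two such points, which proves the first assertion.

Let $L$ be a line and $\Lambda\supset L$ a general plane. Over the points of $L$, the divisors $f^*\Lambda$ and $f^{-1}(L)$ agree. Hence the length of $C\cap L$ is at most $\sum_{x\in L}\mathrm{length}_x(C\cap\Lambda)=\deg f^{-1}(L)$. This degree is at most $6$, because $\rho(f^{-1}(L))\le2$ and (i) fails.
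\end{proof}

The last lemma is a special case of the known subadditivity of regularity for unions (compare \cite{S}). A bound of this kind is also used in \cite{C11}.

\begin{lem}\label{restrict}
Let $p\in\{2,3\}$, and let $X\subset\PP^4$ be a subscheme with $p$-regular ideal sheaf. Let $B\not\subset X$ be a smooth rational curve of degree $b$ with $h_B(5-p)=(5-p)b+1$, and let $n$ be the length of $D=B\cap X$. Then $n\le pb$, and the quintic forms vanishing on $X$ cut out all of $H^0(\OO_B(5)(-D))$, a space of dimension $5b+1-n$.
\end{lem}

\begin{proof}
A $p$-regular sheaf has a linear presentation \cite[\S1.8]{L}, so there is an exact sequence
\[
\OO(-p-1)^{\beta}\to\OO(-p)^{\alpha}\to\II_X\to0.
\]
In particular some form of degree $p$ vanishes on $X$ and not on $B$, whence $n\le pb$. Twisting and restricting to $B$ gives a complex
\[
\OO_B(4-p)^\beta\to\OO_B(5-p)^\alpha\to\OO_B(5)(-D).
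\]
Its second map is surjective, and it is exact in the middle away from $D$. The kernel of the second map is thus generically generated by global sections. As $B\cong\PP^1$, this kernel has no $H^1$, and so the second map is surjective on global sections. By hypothesis, every section of $\OO_B(5-p)$ is the restriction of a form on $\PP^4$. The lemma follows.
\end{proof}

\end{document}
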